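# Games and processes by read-back: a short proof of the Jaber–Sangiorgi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaber and Sangiorgi proved that Milner's encoding into the Internal π-calculus and three operational game semantics all induce eager normal-form bisimilarity on call-by-value λ-terms. They also proved that the three games have the same complete-trace equivalence. We give a short, self-contained proof. Processes are read back to game configurations by substitution, and a single coinduction then handles all three games, for both ordinary and complete traces. The proof also covers call-by-name.

## 1. Introduction

**Known results.** Milner [4] encoded the λ-calculus in the π-calculus. Durier, Hirschkoff and Sangiorgi [2] showed that the call-by-value encoding, moved to the Internal π-calculus πI [11], induces Lassen's eager normal-form (enf) bisimilarity with η [3]. Their proof uses an optimised encoding, algebraic laws for links, and unique solution of equations.

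Jaber and Sangiorgi [1] related this encoding to concurrent, alternating and well-bracketed operational game semantics. Their main theorem is restated in Section 2.5. Their proof, the only one I know, has three layers:

- An operational correspondence is derived from the optimised encoding and expansion laws of [2].
- Ordinary traces and bisimilarity are handled by up-to techniques for πI, one of them new, which are then transferred to games.
- Complete traces are handled separately, by three tensor products with their decomposition and interleaving lemmas.

Recent work on related encodings [12, 13] also proceeds through laws for links.

**What is new.** We prove the whole theorem with none of these tools and with no result from [1] or [2].

1. Every process reachable from an encoding consists of running jobs and an acyclic family of servers. Substituting away the private servers gives a game configuration, and this read-back yields a bisimulation (Section 3). A link is read as the substitution of a name for a name, so it needs no theory.
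2. Anything a program has just exported can be tested at once, even by a well-bracketed opponent. So the coarsest game equivalence implies a normal-form bisimilarity, which in turn implies the finest game equivalence (Section 4). For complete traces, we only replace "diverges" by "does not return".

The only fact about πI that we import is that structural congruence preserves transitions. As a by-product, we describe complete-trace equivalence by a normal-form bisimilarity.

**Borrowed ideas.** Reading restricted servers as an environment goes back to Milner [4]; see also Accattoli [5]. Treating values and continuations uniformly follows [6, 7]. Testing a name just after it is exported is the idea of a view [8]. Identifying non-returning terms with divergent ones is the deferred divergence of [9].

## 2. Definitions and statement

The systems are those of [1], in a notation that treats questions and answers together. Bound names of actions are always fresh for everything under discussion. All notions are invariant under sort-preserving permutations of names, so the choice of fresh names is immaterial. We therefore omit the sets of used names that configurations carry in [1].

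### 2.1 Commands and handlers

Terms, values and evaluation contexts are

$$M,N::=V\mid MN,\qquad V,W::=x\mid\lambda x.M,\qquad E::=[\,]\mid EM\mid VE,$$

and reduction is $E[(\lambda x.M)V]\to E[M\{V/x\}]$.

Names $a,b,e,n$ have two sorts: variables $x,y,z,w$ and continuation names $p,q,r$. Continuation names are called *linear*.

- A *command* $c,d$ is a pair $(M,p)$. It reduces as $M$ does.
- A *continuation* is a pair $K=(E,p)$. We put $K[M]=(E[M],p)$.
- A *handler* $h,k$ is a value or a continuation. Every name is a handler of its own sort: $x$ is a value, and $p$ stands for $([\,],p)$.

Applying a handler to a tuple of handlers gives a command:

$$V\cdot(W,K)=K[VW],\qquad K\cdot V=K[V].$$

In particular, $(V,p)=p\cdot V$ and $K[xV]=x\cdot(V,K)$.

A substitution $\sigma$ sends names to handlers of the same sort. If $\sigma(p)=(E',p')$, then $(M,p)\sigma=(E'[M\sigma],p')$ and $(E,p)\sigma=(E'[E\sigma],p')$. The following facts are immediate.

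- **(L1)** Reduction is deterministic. The irreducible commands are exactly those of the form $a\cdot\tilde h$. Here $a$ and $\tilde h$ are unique, and $\tilde h$ contains at most one continuation.
- **(L2)** We have $(h\cdot\tilde k)\sigma=h\sigma\cdot\tilde k\sigma$, and $c\to d$ implies $c\sigma\to d\sigma$.
- **(L3)** A handler of non-linear sort contains no linear name. The free name occurrences of $h\cdot\tilde k$ are those of $h$ and $\tilde k$. Reduction creates no free names and duplicates no linear name.

Write $c\Downarrow a\cdot\tilde h$ if $c\to^* a\cdot\tilde h$. Write $h^\circ$ for $h\cdot\tilde e$, where $\tilde e$ are fresh names. When $h^\circ$ and $k^\circ$ are compared, they use the same fresh names.

### 2.2 Games

A *configuration* $F=(\Theta;\gamma)$ consists of a finite multiset $\Theta$ of commands, its *threads*, and a finite sort-preserving map $\gamma$ from names to handlers. No name in $\operatorname{dom}\gamma$ may occur free in a thread or a stored handler.

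The **concurrent** game $\mathsf C$ has the transitions

$$
\begin{aligned}
(\Theta+c;\ \gamma)&\xrightarrow{\ \tau\ }(\Theta+d;\ \gamma)&&\text{if }c\to d,\\
(\Theta+a\cdot\tilde h;\ \gamma)&\xrightarrow{\bar a(\tilde b)}(\Theta;\ \gamma[\tilde b\mapsto\tilde h]),\\
(\Theta;\ \gamma)&\xrightarrow{a(\tilde b)}(\Theta+\gamma(a)\cdot\tilde b;\ \gamma')&&\text{if }a\in\operatorname{dom}\gamma.
\end{aligned}
$$

Here $\gamma'$ is $\gamma$ with $a$ deleted if $a$ is linear, and $\gamma'=\gamma$ otherwise. The name $a$ is the *subject* of the action. A visible action is an *answer* if its subject is a continuation name, and a *question* otherwise.

The **alternating** game $\mathsf A$ has at most one thread, and allows inputs only when there is no thread.

The **well-bracketed** game $\mathsf W$ restricts $\mathsf A$ further. A *stacked* configuration also has a stack, listing each continuation name of $\operatorname{dom}\gamma$ once. An output pushes the continuation name it binds, if any. An input at a continuation name requires that name to be on top, and pops it. A stacked configuration is played in $\mathsf A$ or $\mathsf C$ by forgetting its stack.

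The *shape* of a configuration consists of its number of threads, the set $\operatorname{dom}\gamma$, and the stack if there is one. Configurations that are support-equivalent in the sense of [1] have the same shape.

A configuration is *final* ("strongly passive" in [1]) if it has no thread and stores no continuation. A trace of $F$ is *complete* if it leads to a final configuration.

This is the usual requirement that all questions, including those pending in $F$, have been answered. Indeed, a question adds an occurrence of a continuation name to the configuration, and an answer removes an occurrence of its subject. The final configurations are those in which no continuation name occurs.

### 2.3 Processes

Processes of πI are built from $0$, $P\mid Q$, $\nu a\,P$, $a(\tilde b).P$, $!a(\tilde b).P$, $\bar a(\tilde b).P$ and recursively defined constants. Both input and output prefixes bind $\tilde b$.

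We write $\pi$ for the standard transition system. A prefix fires with fresh $\tilde b$, a replicated input remains available after firing, and restriction blocks visible actions at the restricted name. Communication is

$$\bar a(\tilde b).P\mid a(\tilde b).Q\xrightarrow{\tau}\nu\tilde b\,(P\mid Q).$$

In the output-prioritised system $\mathsf{op}$, a process may perform an input only if all its $\pi$-transitions are inputs. Its other transitions are unchanged.

We work modulo structural congruence: α-conversion, the commutative monoid laws for parallel composition, the scope laws for restriction, and unfolding of constants. Structurally congruent processes have the same transitions, up to structural congruence [10]. The same is then true in $\mathsf{op}$.

Milner's encoding, extended to configurations as in [1], is as follows. The names $\mathrm{Arg}$ and $\mathrm{Call}$ only abbreviate subexpressions.

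$$
\begin{aligned}
[\![V]\!]p&=\bar p(y).[\![y\mapsto V]\!]\\
[\![MN]\!]p&=\nu q\,\big([\![M]\!]q\mid q(y).\mathrm{Arg}(y,N,p)\big)\\
\mathrm{Arg}(y,N,p)&=\nu r\,\big([\![N]\!]r\mid r(w).\mathrm{Call}(y,w,p)\big)\\
\mathrm{Call}(y,w,p)&=\bar y(z,q).\big([\![z\mapsto w]\!]\mid[\![q\mapsto p]\!]\big)\\[2pt]
[\![y\mapsto\lambda x.M]\!]&=\ !y(x,q).[\![M]\!]q\\
[\![y\mapsto x]\!]&=\ !y(z,q).\mathrm{Call}(x,z,q)\\
[\![q\mapsto(E,p)]\!]&=q(x).[\![E[x]]\!]p
\end{aligned}
$$

The processes $[\![y\mapsto x]\!]$ and $[\![q\mapsto p]\!]$ are the recursively defined *links* $y\triangleright x$ and $q\triangleright p$. The process $[\![(\Theta;\gamma)]\!]$ is the parallel composition of the $[\![M]\!]p$ for $(M,p)\in\Theta$ and the $[\![a\mapsto\gamma(a)]\!]$ for $a\in\operatorname{dom}\gamma$.

### 2.4 Equivalences

In a system $X$, we write $\approx_X$ for weak bisimilarity and $\simeq_X$ for equality of the sets of finite visible traces. In a game, $\simeq^c_X$ is equality of the sets of complete traces.

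Terms are compared through the configurations $((M,p);\emptyset)$, with empty stack, or through the processes $[\![M]\!]p$. In [1] these states are preceded by one forced action that chooses $p$. This affects none of the equivalences.

Define inductively: a command $c$ *returns* if $c\Downarrow a\cdot\tilde h$ and $K^\circ$ returns for each continuation $K$ in $\tilde h$. In other words, $c$ reaches a value after finitely many calls, each answered with a fresh name. A continuation $K$ returns if $K^\circ$ does.

Given a class of *void* commands, let $\sim$ be the largest relation on commands such that $c\sim d$ implies

$$c,d\text{ are both void},\quad\text{or}\quad c\Downarrow a\cdot\tilde h,\ \ d\Downarrow a\cdot\tilde k\ \text{ and }\ h_i^\circ\sim k_i^\circ\text{ for all }i.\tag{NF}$$

We use two instances:

- In *plain mode*, void means divergent. The relation is $\sim_{\rm enf}$.
- In *complete mode*, void means not returning. The relation is $\sim_{\rm ret}$.

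Both relations are invariant under reduction of either side.

The relation $(M,p)\sim_{\rm enf}(N,p)$ is enf-bisimilarity as defined in [1]. Clause (NF) compares values through $Vz$ and contexts through $E[z]$, and the continuation names on the two sides remain equal throughout.

### 2.5 The theorem

**Theorem.**

1. Every configuration $F$ in $\mathsf C$ is weakly bisimilar to $[\![F]\!]$ in $\pi$. If $F$ has at most one thread, then $F$ in $\mathsf A$ is weakly bisimilar to $[\![F]\!]$ in $\mathsf{op}$.
2. For all terms $M,N$, open or closed, and each $X\in\{\pi,\mathsf{op},\mathsf C,\mathsf A,\mathsf W\}$,
$$M\approx_XN\iff M\simeq_XN\iff(M,p)\sim_{\rm enf}(N,p).$$
3. For all stacked configurations $F,G$ of the same shape,
$$F\simeq^c_{\mathsf C}G\iff F\simeq^c_{\mathsf A}G\iff F\simeq^c_{\mathsf W}G.$$
For terms $M,N$, these equivalences hold exactly when $(M,p)\sim_{\rm ret}(N,p)$.

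Part 1 is the correspondence of [1, §§6–7]. Parts 2 and 3 contain the two coincidence results stated in the introduction of [1]. Part 3 has the generality of [1, Theorem 12.2], and its last sentence is additional.

## 3. Reading processes back: proof of part 1

### Jobs and servers

We label each piece of the encoding with the syntax it represents. A *job* is one of the following labelled processes:

$$[\![M]\!]p\ :\ (M,p),\qquad \mathrm{Arg}(y,N,p)\ :\ (yN,p),\qquad \mathrm{Call}(y,w,p)\ :\ (yw,p).$$

A *server* has an *address* $a$, and is labelled by a handler not containing $a$. There are two kinds:

- The process $[\![y\mapsto V]\!]$ has address $y$ and label $V$. It is a *β-server* if $V$ is an abstraction.
- The process $q(x).T$ has address $q$ and label $K$, whenever $T$ is a job labelled $K\cdot x$ and $x$ is not free in $K$.

The second kind includes $[\![q\mapsto K]\!]$. It also includes $q(y).\mathrm{Arg}(y,N,p)$, labelled $([\,]N,p)$, and $r(w).\mathrm{Call}(y,w,p)$, labelled $(y[\,],p)$.

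Apart from a server's address, the free names of a job or server are those of its label.

**Lemma 1.**

(a) A server with address $a$ and label $h$ has the form $a(\tilde b).T$, replicated exactly when $a$ is not linear, where $T$ is a job. The label $c$ of $T$ satisfies $h\cdot\tilde b\to c$ for a β-server, and $h\cdot\tilde b=c$ otherwise.

(b) A job labelled $c$ has one of two forms.

- It is *ready*: it is $\bar a(\tilde b).\tilde S$, where $\tilde S$ is a parallel composition of servers with addresses $\tilde b$ and labels $\tilde k$, and $c=a\cdot\tilde k$.
- It is $\nu q\,([\![M']\!]q\mid S)$, where $S$ is a server with address $q$ and label $K$, $c=K[M']$, and $M'$ is a proper subterm of the term in $c$.

*Proof.* Part (a) holds by definition at continuation names. At variables, use $(\lambda x.M)\cdot(x,q)\to(M,q)$ and $x\cdot(z,q)=(xz,q)$.

For (b), the jobs $[\![V]\!]p$ and $\mathrm{Call}(y,w,p)$ are ready. The jobs $[\![MN]\!]p$ and $\mathrm{Arg}(y,N,p)$ have the second form. ∎

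### Nets

A *net* is a process

$$P=\nu n_1\dots n_m\,(S_1\mid\dots\mid S_m\mid\text{public servers}\mid\text{jobs}),$$

together with the labels of its components. The *private* server $S_i$ has address $n_i$ and label $h_i$. We call $n_j$ *older* than $n_i$ if $j<i$. We require:

- **(N1)** All addresses are distinct, and no public address occurs in a label.
- **(N2)** The only private addresses in $h_i$ are older than $n_i$.
- **(N3)** Each linear private address occurs at most once in all the labels together.

By (N2), the equations $\sigma(n_i)=h_i\sigma$ define a substitution $\sigma$ by recursion on $i$; it fixes all other names. The *read-back* of a component is its label with $\sigma$ applied.

The configuration $\rho(P)$ has the read-backs of the jobs as its threads. It stores the read-back of each public server at that server's address. In particular, $[\![F]\!]$ is a net without private servers, and

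$$\rho([\![F]\!])=F.$$

**We may assume that all jobs are ready.** Given a job $\nu q\,([\![M']\!]q\mid S)$ as in Lemma 1(b), move $\nu q$ outwards and make $S$ the youngest private server. The label $K[M']$ splits into $K$ and $(M',q)$ with $q$ fresh, so (N1)–(N3) persist. The new substitution extends $\sigma$ by $q\mapsto K\sigma$, so $\rho(P)$ is unchanged. The term in the job gets smaller, so this procedure terminates.

**Lemma 2.** A net $P$ with ready jobs has exactly the following transitions, and each leads to a net $P'$.

- **(out)** A job whose subject $a$ is not private performs $\bar a(\tilde b)$. Its read-back is a normal form with head $a$, and $\rho(P')$ results from the corresponding output of $\rho(P)$.
- **(in)** A public server performs $a(\tilde b)$. Then $\rho(P')$ results from the same input of $\rho(P)$, followed by at most one reduction of the new thread.
- **(com)** A job whose subject is private communicates with the server at that address, and is replaced by a new job. Its read-back takes one reduction step if the server is a β-server, and is unchanged otherwise. The rest of $\rho(P)$ is unchanged.

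*Proof.* The unguarded outputs are the jobs and the unguarded inputs are the servers. By (N1), no job can communicate with a public server. So the list is exhaustive. We use the notation of Lemma 1.

*(out)* The job labelled $a\cdot\tilde k$ is replaced by public servers with fresh addresses $\tilde b$ and labels $\tilde k$. This preserves (N1)–(N3). As $\sigma(a)=a$, the job reads back to $a\cdot\tilde k\sigma$, and the new servers read back to $\tilde k\sigma$.

*(in)* The server labelled $h$ releases a job labelled $c$. By (L3), the names of $c$ come from $h$ and the fresh $\tilde b$, with no linear name duplicated. Either the server is consumed or $h$ contains no linear name. So (N1)–(N3) persist. The game input starts the thread $h\sigma\cdot\tilde b=(h\cdot\tilde b)\sigma$. By Lemma 1(a) and (L2), this equals $c\sigma$ or reduces to it in one step.

*(com)* The job labelled $a\cdot\tilde k$ meets the server labelled $h$, and is replaced by the released job, labelled $c$. The servers $\tilde S$ become the youngest private servers. Conditions (N1) and (N3) persist as in the previous two cases. Condition (N2) persists because $\tilde b$ is fresh for $\tilde k$.

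If $a$ is linear, its server is consumed. By (N3), the head of $a\cdot\tilde k$ was the only occurrence of $a$ in a label, so $\nu a$ can be dropped. Thus $P'$ is a net.

Its substitution $\sigma'$ agrees with $\sigma$ on the surviving old names and sends $\tilde b$ to $\tilde k\sigma$. So the other components keep their read-backs, and

$$(a\cdot\tilde k)\sigma=h\sigma\cdot\tilde k\sigma=(h\cdot\tilde b)\sigma'.$$

By Lemma 1(a) and (L2), this reduces in one step to $c\sigma'$ for a β-server, and equals $c\sigma'$ otherwise. ∎

**Lemma 3.** If the read-back of a job has a normal form, then the job and its successors cannot communicate forever.

*Proof.* Suppose they do. Each communication with a β-server reduces the read-back, so from some point on no β-server is used. Consider the communications after that point.

Suppose one of them has a variable $y$ as its subject. Its server is then a link $[\![y\mapsto x]\!]$, and the next job is $\mathrm{Call}(x,z,q)$. The next subject is therefore the variable $x$. It is private because the sequence continues, and it is older than $y$ by (N2). Repeating the argument gives an infinite descent in age, which is impossible.

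So all the subjects are continuation names. With continuation links unfolded, a net has finitely many prefixes outside replications. Each communication at a continuation name removes two of them and adds none. This is again impossible. ∎

### The bisimulation

Relate a configuration $F$ to a net $P$ when:

- $F$ and $\rho(P)$ have the same map $\gamma$; and
- their threads can be paired so that partners have the same normal form or both diverge.

This relates $F$ to $[\![F]\!]$. It is a weak bisimulation between $\mathsf C$ and $\pi$:

- A silent step on either side preserves the relation, so the other side does not move. For $P$, this is (com).
- The two sides have the same inputs, and these preserve the relation by (in).
- If a job outputs, its read-back is a normal form. The partner thread reduces to that normal form and performs the same output. The results are related by (out).
- If a thread outputs, it is the normal form of the partner job's read-back. By Lemma 3, after finitely many communications that job is ready with a subject that is not private. Its read-back is then normal, and hence equal to the thread. Now (out) matches the output.

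Finally, by Lemma 2, all transitions of a net are inputs exactly when it has no job. Related states have equally many jobs and threads, so $\mathsf A$ and $\mathsf{op}$ forbid inputs at the same related pairs. Each input above was matched by a single input, with no silent steps. The same relation, on configurations with at most one thread, is therefore a weak bisimulation between $\mathsf A$ and $\mathsf{op}$. This proves part 1. ∎

## 4. Comparing the games: proof of parts 2 and 3

We begin with two observations about the rules.

First, the shape after a transition is determined by the previous shape and the action. The restrictions imposed by $\mathsf A$ and $\mathsf W$ depend only on these data, and finality depends only on the shape. So, for a fixed initial shape, passing from $\mathsf C$ to $\mathsf A$ to $\mathsf W$ filters traces by conditions on the trace alone. For stacked configurations of the same shape, this gives

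$$\simeq_{\mathsf C}\ \subseteq\ \simeq_{\mathsf A}\ \subseteq\ \simeq_{\mathsf W},\qquad \simeq^c_{\mathsf C}\ \subseteq\ \simeq^c_{\mathsf A}\ \subseteq\ \simeq^c_{\mathsf W}.\tag{S}$$

Second, $\mathsf W$ is deterministic, and a state with a silent transition has no other transition. Therefore:

**(D)** If two configurations have the same traces in $\mathsf W$ and both perform the same sequence of visible actions, then the resulting configurations have the same traces. The same holds for complete traces.

Call a configuration *live* if all its threads and stored continuations return.

**Lemma 4.** A configuration with a complete trace in $\mathsf C$ is live. A live stacked configuration has a complete trace in $\mathsf W$.

*Proof.* Final configurations are live, so for the first claim it suffices to show that liveness passes backwards along transitions. For a silent step this is clear. An output stores the continuation of the thread's normal form, if there is one; the thread returns when that continuation does. An input that removes a continuation $K$ starts the thread $K^\circ$. No other thread or continuation disappears.

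For the second claim, a returning thread can be run in $\mathsf W$ until no thread is left and the stack and stored continuations are as before. This follows by induction on the definition of "returns". The thread reduces and outputs. If that pushes a continuation $K$, answer it at once, which pops it and starts $K^\circ$.

Run the initial thread in this way, if there is one. Then answer the top of the stack and run the resulting thread. Repeat until the stack is empty. ∎

Fix either mode, with its relation $\sim$. Write $F\sim G$ if $F$ and $G$ have the same shape, their threads can be paired by $\sim$, and $\gamma_F(a)^\circ\sim\gamma_G(a)^\circ$ for every stored name $a$.

**Lemma 5.** Let $F\sim G$. In plain mode, $F$ and $G$ are weakly bisimilar in each game to which they belong. In complete mode, $F\simeq^c_{\mathsf C}G$.

*Proof.* In each game, $G$ can match the following moves of $F$ while preserving $\sim$:

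- A silent step is matched by not moving.
- An input at $a$ is matched by the same input. The new threads are $\gamma_F(a)^\circ\sim\gamma_G(a)^\circ$.
- An output by a *non-void* thread $a\cdot\tilde h$ is matched using (NF). The partner reduces to some $a\cdot\tilde k$ and outputs. The newly stored handlers satisfy $h_i^\circ\sim k_i^\circ$.

In plain mode a normal form is never void, so all moves are matched.

In complete mode, consider a run of $F$ that ends in a final configuration. By Lemma 4, no thread in it is void. So $G$ matches the whole run. It ends in a configuration of the same shape, which is therefore final.

Both arguments are symmetric in $F$ and $G$. ∎

For the converse, we use the following terms.

- A trace in $\mathsf W$ is *accepted* always in plain mode, and when it is complete in complete mode.
- A configuration is *clean* always in plain mode, and when all its stored continuations return in complete mode.
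- $F\doteq G$ means that $F$ and $G$ are stacked configurations with the same shape and the same accepted traces.

**Lemma 6.** If $F\doteq G$ are clean and have threads $c$ and $d$, then $c\sim d$.

*Proof.* Let $R$ be the set of all pairs $(c,d)$ that arise in this way. We show that $R$ satisfies (NF). If both commands are void, there is nothing to prove. By symmetry, suppose that $c$ is not void. Then $c\Downarrow a\cdot\tilde h$ for some $a,\tilde h$.

The configuration $F$ has an accepted trace beginning with $\bar a(\tilde b)$. In plain mode, take that single action. In complete mode $F$ is live, so Lemma 4 gives a complete trace, and this must begin with the output of the thread.

So $G$ accepts this trace too, and $d\Downarrow a\cdot\tilde k$ for some $\tilde k$. Let $F'$ and $G'$ be the configurations after the output. By (D), $F'\doteq G'$. Both accept the rest of the trace, so both are clean by Lemma 4.

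For each $i$, an input at $b_i$ is enabled in $F'$ and $G'$: there is no thread, and if $b_i$ is a continuation name then it has just been pushed. This input leads to clean configurations with threads $h_i^\circ$ and $k_i^\circ$, and they are related by $\doteq$ because of (D). Hence $h_i^\circ\mathrel R k_i^\circ$. ∎

**Proof of part 2.** Use plain mode. By Lemma 5, $(M,p)\sim_{\rm enf}(N,p)$ implies bisimilarity in each of the three games. Bisimilarity implies trace equivalence in the same game. By (S), trace equivalence in any of them implies $M\simeq_{\mathsf W}N$. By Lemma 6, this implies $(M,p)\sim_{\rm enf}(N,p)$.

Part 1 transfers the results for $\mathsf C$ and $\mathsf A$ to $\pi$ and $\mathsf{op}$. ∎

**Proof of part 3.** Use complete mode. By (S), it suffices to show that $F\doteq G$ implies $F\simeq^c_{\mathsf C}G$. If $F$ and $G$ have no complete trace in $\mathsf W$, then by Lemma 4 neither is live, and neither has a complete trace in $\mathsf C$.

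Otherwise, let $t$ be a common complete trace. The configurations reached after any prefix of $t$ are related by $\doteq$, by (D), and are live, by Lemma 4. So Lemma 6 relates their threads. In particular, it relates the threads of $F$ and $G$, if they have any. Now let $a$ be a name stored in $F$ and $G$.

- If $t$ contains an input at $a$, the prefix ending with that input gives $\gamma_F(a)^\circ\sim\gamma_G(a)^\circ$.
- Otherwise $a$ is still stored after $t$, so it is not a continuation name. Perform an input at $a$ after $t$. The results store no continuation, so they are clean, and (D) and Lemma 6 give the same conclusion.

Thus $F\sim G$, and Lemma 5 gives $F\simeq^c_{\mathsf C}G$.

For terms $M,N$, the case with no complete trace makes both commands void. So in either case $(M,p)\sim_{\rm ret}(N,p)$. The converse follows from Lemma 5. ∎

## 5. Call-by-name

Jaber and Sangiorgi [1, §13] also obtain parts 1 and 2 for call-by-name, without the game $\mathsf W$. Our proof gives all three parts. It depends on the language only through (L1)–(L3) and Lemmas 1 and 3, so we check these.

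Evaluation contexts are now $E::=[\,]\mid EM$, and reduction is $E[(\lambda x.M)N]\to E[M\{N/x\}]$. There are three sorts of names:

| Names | Linear | Handlers | Application |
|---|---|---|---|
| variables $x$ | no | λ-terms $M$ | $M\cdot K=K[M]$ |
| continuation names $p$ | yes | $K=(E,p)$ | $K\cdot V=K[V]$ |
| value names $u,v$ | yes | $V::=\lambda x.M\mid v$ | $V\cdot(M,K)=K[VM]$ |

Terms $M$ and contexts $E$ contain no value names. Commands are pairs $(L,p)$, where $L$ is a term $M$ or has the form $E[v]$. The normal forms are $x\cdot K$, $p\cdot V$ and $v\cdot(M,K)$, and (L1)–(L3) hold as before.

The games are given by the rules of Section 2.2. In particular, an answer consumes its continuation, as in the alternating game and the encoding of [1]. (The concurrent rule printed in [1, §13] omits this deletion.)

The encoding of [1], with its links included among the last four clauses, is

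$$
\begin{aligned}
[\![V]\!]p&=\bar p(v).[\![v\mapsto V]\!]\\
[\![x]\!]p&=\bar x(q).[\![q\mapsto p]\!]\\
[\![E[vM]]\!]p&=\bar v(x,q).\big([\![x\mapsto M]\!]\mid[\![q\mapsto(E,p)]\!]\big)\\
[\![MN]\!]p&=\nu q\,\big([\![M]\!]q\mid[\![q\mapsto([\,]N,p)]\!]\big)\\[2pt]
[\![x\mapsto M]\!]&=\ !x(q).[\![M]\!]q\\
[\![q\mapsto(E,p)]\!]&=q(v).[\![E[v]]\!]p\\
[\![v\mapsto u]\!]&=v(x,q).[\![ux]\!]q\\
[\![v\mapsto\lambda x.M]\!]&=v(x,q).[\![M]\!]q.
\end{aligned}
$$

Take the $[\![L]\!]p$ as jobs, labelled $(L,p)$, and the $[\![a\mapsto h]\!]$ as servers, labelled $h$. The β-servers are those of the last clause. Lemma 1 can then be read off the display.

For Lemma 3, order the sorts as variable > continuation name > value name. Consider a communication with a server that is not a β-server, and make the new job ready.

- After $[\![x\mapsto M]\!]$, the subject is the free head variable of $M$, or a continuation name if the head of $M$ is an abstraction.
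- After $[\![q\mapsto(E,p)]\!]$, the subject is $p$ if $E$ is empty, and a value name otherwise.
- After $[\![v\mapsto u]\!]$, the subject is $u$.

If the new subject is private, then it has a lower sort, or it has the same sort and is older by (N2). So these communications cannot continue forever. This proves Lemma 3, and hence the theorem for call-by-name.

In plain mode, the relation $\sim$ on terms is now equality of Lévy–Longo trees. Indeed, (NF) relates two terms when both diverge, when both reduce to abstractions with related bodies, or when they reduce to $xM_1\dots M_m$ and $xN_1\dots N_n$ with

$$(vM_1\dots M_m,p)\sim(vN_1\dots N_n,p).$$

By induction on $m$, the last condition unfolds to $m=n$ with each $M_i$ related to $N_i$. These are the clauses defining equality of Lévy–Longo trees.
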